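\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\smallskip\noindent{\bfseries\slshape #1}\;}

\begin{document}

\begin{center}
{\bf \Large Arbitrary Dispersion Relations and Effective Operators \\ \vspace{1ex} in Periodic Media of Fixed Negative Contrast}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}\ We determine the closure of the set of two-phase periodic media whose material coefficient takes two fixed values of opposite sign and unequal modulus. In each dimension $n\geq2$, every real periodic self-adjoint operator, local or not, is a strong resolvent limit of such media. One phase can be taken to consist of finitely many balls per cell. For operators whose spectrum is not the whole line, we give necessary and sufficient conditions for approximation in norm. It follows that every even continuous dispersion relation through the origin, including one of negative index, can be approximated uniformly, however small the period. For the three-dimensional Maxwell system with one metallic phase, the narrow-band response at nonzero wavevectors is restricted only by reciprocity, passivity, and causality.}}

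\vspace{3ex}
\noindent
{\bf Key words:} sign-changing coefficient, plasmonic crystal, negative index, dispersion relation, Bloch wave, closure problem, nonlocal homogenization, meta-material.
\vspace{3ex}

\hrule
\vspace{1.1ex}

\section{Introduction}

This paper identifies the effective equations and dispersion relations that can be obtained from the Helmholtz equation
\begin{equation}\label{helmholtz}
  \nabla\cdot a(x)\nabla U(x)+\omega^2U(x)=0,\qquad x\in\RR^n,\quad n\geq2,
\end{equation}
when the coefficient has period $d$ and is made of two given materials, one of them negative:
\begin{equation*}
  a(x)=\begin{cases}-\kappa & \text{for } x\in d(P+m),\ m\in\ZZ^n,\\ 1 & \text{for } x\in d(P^c+m),\ m\in\ZZ^n.\end{cases}
\end{equation*}
Here $P$ is a subset of $Q=(0,1)^n$ and $P^c=Q\setminus P$. The number $\kappa>0$ is fixed, and only the geometry is at our disposal. We exclude $\kappa=1$, at which the transmission problem is not elliptic. Very simple shapes will suffice. We call the medium a {\em crystal} if the phase of smaller modulus ($P$ if $\kappa<1$, and $P^c$ if $\kappa>1$) is a finite union of balls whose closures are disjoint and lie in $Q$.

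For $n=2$, equation \eqref{helmholtz} governs the axial magnetic field in a cylindrical metal-dielectric structure, $a$ being the reciprocal of the permittivity. Such plasmonic crystals are studied in the hope that their electrostatic resonances will make them imitate materials not found in nature, above all those of negative index \cite{SU}. Fortes, Lipton, and Shipman \cite{FLS,FLS2} fix the inclusion, take $\kappa$ of order $d^2$, and construct Bloch waves as convergent power series. They find a single branch, along which the frequency increases with the wavenumber to leading order. Chen and Lipton \cite{CL} obtain backward waves by adding a third phase of high permittivity. These works analyze a given geometry. Behind them lies the question of what can be achieved by any geometry at all.

For positive coefficients, much is known about this question. At a fixed contrast, all limits are again second-order differential operators, by the compactness theorem of H-convergence \cite{MT}. If the contrast is unbounded, one finds resonances and band gaps \cite{Zhikov,HL,LV}, finitely many of which can be prescribed \cite{Khr}, as well as temporal and spatial dispersion \cite{CEK,Cooper}. The maximum principle nevertheless survives in the limit, so that $\Delta^2$, for example, cannot be reached. Camar-Eddine and Seppecher showed that, in three dimensions and with unbounded contrast, the closure of the diffusion functionals is essentially the class of Dirichlet forms \cite{CS1}. They also solved the corresponding problem in elasticity \cite{CS2}.

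For negative contrast, the equation is not coercive. Periodic homogenization has been justified for contrasts outside a critical range that depends on the geometry \cite{BR,BDT}, and laminates are treated in \cite{Waurick}. Several results suggest that far more is possible. Bouchitt\'e and Bourel \cite{BB} and Milton \cite{Milton2010} reach arbitrary constant real symmetric tensors by iterated homogenization, starting from extreme constituents. Milton and Seppecher \cite{MS} show that discrete networks, with freely chosen components, realize all reciprocal passive response matrices at a single frequency. To our knowledge, the closure of the continuum media built from two given materials of opposite sign has not been determined.

The answer turns out to be the following. An operator is called {\em real} if it commutes with complex conjugation.

\smallskip
{\em
Fix any $\kappa\neq1$ and any period. {\bfseries Every real periodic self-adjoint operator in $L^2(\RR^n)$ is a strong resolvent limit of the operators $-\nabla\cdot a\nabla$ of crystals.} If its spectrum is not the whole line, it is a norm resolvent limit exactly when its Bloch resolvents are compact and continuous in the wavevector and it annihilates constants. In particular, any finite family of even continuous bands, one of which passes through the origin, is approximated uniformly over the Brillouin zone, with no additional bands in a prescribed window.
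}

\smallskip
These statements are Theorems \ref{thm:norm}--\ref{thm:bands}. Theorem \ref{thm:maxwell} is their counterpart for the Maxwell system in three dimensions, and it includes the loss and the frequency dependence of the metal. The proofs are constructive, but they give no useful bound on the number of balls or on the precision with which the radii must be chosen.

\smallskip
The argument proceeds in four stages.
\begin{enumerate}
  \item Show that a layered ball with a negative core can imitate any positive conductivity while remaining stable. Assemblages of such balls make all positive materials available.
  \item Use one resonant ball to build a bond of arbitrary real conductance, and from such bonds build nearest-neighbor networks.
  \item Wire these into networks of arbitrary range. Negative conductances allow wires to cross, even in the plane.
  \item Approximate a general operator by networks. For the Maxwell system, use long closed coils instead.
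\end{enumerate}

{\slshape {\bfseries A remark} on stability and on borrowed ideas.} \
It is classical that mixing formulas at negative contrast produce values outside the range of the constituents \cite{MiltonBook}. Such a formula does not by itself justify replacing a mixture by a homogeneous medium, since the mixture may carry plasmons on the scale of its microstructure. The observation that removes this obstacle is Lemma \ref{lem:radii}: as the core of a coated ball grows, the dipole loses positivity strictly before every other multipole. The dipole can therefore be tuned freely while all others remain coercive. The sphere assemblage is that of Hashin and Shtrikman \cite{HS}, the use of modified test functions is the T-coercivity method \cite{BCC}, and limits are identified by Tartar's oscillating test functions \cite{MT}. The plan of reaching a closure through discrete interactions follows \cite{CS1,CS2}, and the removal of crossings with conductances of both signs is an idea from network synthesis \cite{MS}.

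\section{Layered balls and their assemblages}\label{sec:balls}

A dilation changes the period and multiplies the operator by a positive constant. Division by $-\kappa$ exchanges the phases and replaces $\kappa$ by $1/\kappa$. Theorems \ref{thm:norm}--\ref{thm:bands} are invariant under both operations, so in the proofs we assume that
\begin{equation*}
  d=1,\qquad 0<\kappa<1.
\end{equation*}
We write $\fa(u,v)=\int a\nabla u\cdot\nabla\bar v$. A form is {\em nondegenerate} on a Hilbert space if it defines an isomorphism onto the dual.

The intermediate media will belong to a class larger than that of crystals. Call a periodic coefficient $a$ {\em admissible} if, in $Q$,
\begin{itemize}
  \item $a=-\kappa$ in finitely many balls, the {\em cores}, whose closures are disjoint and lie in $Q$;
  \item $a=1$ in a spherical shell around each core;
  \item elsewhere $a$ takes finitely many positive values, each on an open set up to measure zero.
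\end{itemize}

\subsection{Bloch waves in the presence of negative cores}

Consider a core $r<\rho$ with the shell $\rho<r<1$. Let $u$ be harmonic in the core, with trace a spherical harmonic of degree $\ell\geq1$, and put $\ell'=\ell+n-2$. The extension to the shell with the least Dirichlet integral has radial profile proportional to $\ell r^{-\ell'}+\ell'r^\ell$. The ratio of this integral to the Dirichlet integral over the core is
\begin{equation}\label{ratio}
  E_\ell(\rho)=\frac{\ell'\,(1-\rho^{\ell+\ell'})}{\ell+\ell'\rho^{\ell+\ell'}}\,.
\end{equation}
For a general $u\in H^1$, write $u=u_0+u_1$ with $u_0\in H^1_0(\text{core})$ and $u_1$ harmonic in the core, and set $T_0u=u_1-u_0$. Over the core and the shell,
\begin{equation*}
  \fa(u,T_0u)=\kappa\int_{\text{core}}|\nabla u_0|^2-\kappa\int_{\text{core}}|\nabla u_1|^2+\int_{\text{shell}}|\nabla u|^2 .
\end{equation*}
Since $E_\ell\to1>\kappa$, the middle term is dominated by a proper fraction of the last, except for finitely many degrees. These contribute at most $C\|u\|^2_{L^2(r=\rho)}$. By the trace inequality,
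\begin{equation}\label{garding}
  \fa(u,T_0u)\geq c\|\nabla u\|_{L^2}^2-C\|u\|_{L^2}^2 .
\end{equation}

Let $H^1_k$, for $k\in\RR^n/2\pi\ZZ^n$, consist of the $u\in H^1_{\rm loc}(\RR^n)$ with $u(x+m)=e^{ik\cdot m}u(x)$. If $a$ is admissible, we apply $T_0$ in each core and obtain an involution of $H^1_k$ for which \eqref{garding} holds over $Q$. Hence $\nabla\cdot a\nabla:H^1_k\to(H^1_k)^*$ is Fredholm of index zero, and
\begin{equation}\label{apriori}
  \|u\|_{H^1(Q)}\leq C\big(\|\nabla\cdot a\nabla u\|_{(H^1_k)^*}+\|u\|_{L^2(Q)}\big),\qquad u\in H^1_k,
\end{equation}
with $C$ independent of $k$. The operators $-\nabla\cdot a\nabla\pm i$ are injective and therefore invertible. Thus $A(k)=-\nabla\cdot a\nabla$, defined on those $u\in H^1_k$ that it maps into $L^2$, is self-adjoint in $L^2(Q)$ with compact resolvent. By the Floquet transform, the $A(k)$ are the fibers of the self-adjoint operator $A=-\nabla\cdot a\nabla$ with domain $\{u\in H^1(\RR^n):\nabla\cdot a\nabla u\in L^2(\RR^n)\}$. Our object of study is the set
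\begin{equation*}
  \Cl=\text{the norm closure of }\big\{(A-i)^{-1}:\ a\text{ is a crystal}\big\}.
\end{equation*}

\subsection{Layered balls}\label{subsec:layered}

By \eqref{ratio}, we have $E_\ell(\rho)>\kappa$ exactly when $\rho<\rho_\ell$, where
\begin{equation*}
  \rho_\ell^{\ell+\ell'}=\frac{1-\kappa\ell/\ell'}{1+\kappa}\,.
\end{equation*}

\begin{lemma}\label{lem:radii}
The radii $\rho_\ell$ are strictly increasing.
\end{lemma}

\begin{proof}
Regard $\ell\geq1$ as a real variable. Then $-\log\rho_\ell=F(\ell)/(\ell+\ell')$, where
\begin{equation*}
  F=\log(1+\kappa)-\log\Big(1-\frac{\kappa\ell}{\ell'}\Big)\geq\frac\kappa2+\frac{\kappa\ell}{\ell'},
  \qquad
  \frac{dF}{d\ell}=\frac{\kappa(n-2)}{\ell'(\ell'-\kappa\ell)}\leq\frac\kappa{\ell'}\,.
\end{equation*}
Therefore $(\ell+\ell')\,dF/d\ell\leq\kappa+\kappa\ell/\ell'<2F$, and $F/(\ell+\ell')$ is strictly decreasing.
\end{proof}

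A {\em layered ball} is $B=\{r<R\}$, $R\geq1$, or a scaled copy of it, with coefficient $\sigma=-\kappa$ for $r<\rho$, coefficient $1$ for $\rho<r<1$, and coefficient $t>0$ for $1<r<R$. If $R=1$, we speak of a {\em coated ball}. Let $f(r)x_1/r$ be the solution of $\nabla\cdot a\nabla u=0$ that equals $x_1$ in the core. If $f(R)\neq0$, the solution with boundary values $\xi\cdot x$ has normal flux $s\,\xi\cdot\nu$ for a number $s$, the {\em apparent conductivity}. In each layer, $f$ is a combination of $r$ and $r^{1-n}$. Writing $\mu=\mu(\rho,\sigma)$ for the apparent conductivity of the coated ball, one finds
\begin{equation}\label{mixing}
  \frac{\mu-1}{\mu+n-1}=\rho^n\,\frac{\sigma-1}{\sigma+n-1}\,,
  \qquad
  \frac{s-t}{s+(n-1)t}=R^{-n}\,\frac{\mu-t}{\mu+(n-1)t}\,.
\end{equation}
The function $f$ vanishes at $r=1$ or at $r=R$ only if the corresponding right-hand side equals $1$. As $\rho$ runs from $0$ to $1$, $\mu$ decreases from $1$ to $-\kappa$, and it vanishes at $\rho_1$.

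Suppose that $\rho<\rho_2$. By Lemma \ref{lem:radii}, $\inf_{\ell\geq2}E_\ell(\rho)>\kappa$. Consequently,
\begin{equation}\label{coercive}
  \fa(u,u)\geq c\|\nabla u\|^2_{L^2(B)}
\end{equation}
for all $u\in H^1(B)$ that are harmonic in the core and have no component of degree one. If also $f(R)\neq0$, then {\em $\fa$ is nondegenerate on $H^1_0(B)$}. Indeed, it is Fredholm of index zero by \eqref{garding}. An element of its kernel is purely of degree one by \eqref{coercive}, and then it vanishes because $f(R)\neq0$.

\begin{lemma}\label{lem:ball}
Each $s\in(0,1)$ is the apparent conductivity of a coated ball $B$, and each $s>1$ is that of a layered ball $B$ with $t<1$, having the following property. There is a linear map $T$ of $H^1(B)$ such that
\begin{equation}\label{T}
  Tu-u\in H^1_0(B),\qquad \|\nabla Tu\|_{L^2}\leq C\|\nabla u\|_{L^2},\qquad \fa(u,Tu)\geq c\|\nabla u\|_{L^2}^2 .
\end{equation}
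\end{lemma}

\begin{proof}
If $s<1$, take $\rho<\rho_1$ with $\mu=s$. If $s>1$, take $\rho\in(\rho_1,\rho_2)$, so that $\mu<0$, and take $0<t<|\mu|/(n-1)$. Then
\begin{equation*}
  0<\frac{s-t}{s+(n-1)t}<1<\frac{\mu-t}{\mu+(n-1)t}\,,
\end{equation*}
and \eqref{mixing} holds for some $R>1$. In both cases, $\fa$ is represented on $H^1_0(B)$, with the Dirichlet inner product, by an invertible operator $\mathsf A$.

Each $u\in H^1(B)$ therefore splits as $u^\circ+u^\flat$, where $u^\circ\in H^1_0(B)$, $\nabla\cdot a\nabla u^\flat=0$, and $\|\nabla u^\circ\|\leq C\|\nabla u\|$. Put $Tu=u^\flat+\mathsf Au^\circ$. Then
\begin{equation*}
  \fa(u,Tu)=\fa(u^\flat,u^\flat)+\|\nabla\mathsf Au^\circ\|^2 .
\end{equation*}
The degree-one part of $u^\flat$ is determined by its boundary values $\xi\cdot x$, and its energy is $s|B||\xi|^2$. The remaining part obeys \eqref{coercive}. This proves \eqref{T}.
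\end{proof}

\subsection{Homogenization of assemblages}\label{subsec:assemblage}

Let $a$ be admissible, and select some of its positive values other than $1$. For each selected value $s$ and each $j\geq1$, choose finitely many disjoint closed balls of radius less than $1/j$ in the open set $Q\cap\{a=s\}$ that cover all of it but measure $1/j$. Put in each ball a copy of the ball of Lemma \ref{lem:ball} with apparent conductivity $s$, and give the uncovered part the coefficient $1$. This produces an admissible coefficient $a_j$.

\begin{lemma}\label{lem:assemblage}
The bound \eqref{apriori} holds for $a_j$ with $C$ independent of $j$ and $k$. Moreover, suppose that $u_j\rightharpoonup u$ in $H^1_{\rm loc}$, that $F_j\to F$ in $L^2_{\rm loc}$, and that $\nabla\cdot a_j(\nabla u_j+F_j)$ is bounded in $L^2_{\rm loc}$. Then
\begin{equation}\label{flux}
  a_j(\nabla u_j+F_j)\rightharpoonup a(\nabla u+F)\quad\text{in }L^2_{\rm loc}.
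\end{equation}
\end{lemma}

\begin{proof}
Define $T_ju$ to be $Tu$ in each new ball, $T_0u$ in each core of $a$, and $u$ elsewhere. The cores of $a$ and their shells have not been altered, and the constants in \eqref{T} do not change under scaling. Thus the $T_j$ are uniformly bounded on $H^1_k$, and \eqref{garding} holds uniformly for the pairs $a_j$, $T_j$. This gives \eqref{apriori}.

For $\xi\in\RR^n$, let $w_j$ equal $\xi\cdot x$ outside the new balls and solve $\nabla\cdot a_j\nabla w_j=0$ inside them. Then $\nabla w_j$ is bounded and tends weakly to $\xi$. In each new ball, the field $a_j\nabla w_j-a\xi$ is divergence-free with zero normal component, and hence has mean zero. Outside the balls, it tends to zero in $L^2_{\rm loc}$. Therefore $a_j\nabla w_j\rightharpoonup a\xi$, and the divergences converge in $H^{-1}_{\rm loc}$.

The div-curl lemma \cite{MT} states that the scalar product of two weakly convergent sequences in $L^2_{\rm loc}$ converges, as a distribution, to the product of the limits, provided that the curls of the one and the divergences of the other are precompact in $H^{-1}_{\rm loc}$. Apply it to both sides of
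\begin{equation*}
  a_j(\nabla u_j+F_j)\cdot\nabla w_j=(\nabla u_j+F_j)\cdot a_j\nabla w_j .
\end{equation*}
Every weak limit $D$ of the fluxes then satisfies $D\cdot\xi=a(\nabla u+F)\cdot\xi$.
\end{proof}

\begin{lemma}\label{lem:admissible}
If $a$ is admissible, then $(A(k)-i)^{-1}$ is norm continuous in $k$ and $(A-i)^{-1}\in\Cl$.
\end{lemma}

\begin{proof}
Let $k_j\to k$ and $f_j\rightharpoonup f$ in $L^2(Q)$. The functions $u_j=(A_j(k_j)-i)^{-1}f_j$ are bounded in $L^2(Q)$ by self-adjointness, and hence in $H^1(Q)$. By \eqref{flux}, their only weak limit point is $(A(k)-i)^{-1}f$, and they converge to it in $L^2(Q)$. As $(A(k)-i)^{-1}$ is compact, this shows that
\begin{equation*}
  \big\|(A_j(k_j)-i)^{-1}-(A(k)-i)^{-1}\big\|\to0 .
\end{equation*}
The same argument with $a_j=a$ gives continuity in $k$. The convergence is therefore uniform in $k$, that is, $(A_j-i)^{-1}\to(A-i)^{-1}$ in norm.

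If $a\leq1$, select all its values in $(0,1)$. The $a_j$ are then crystals, and the lemma follows. In general, select all values greater than $1$. Then $a_j\leq1$, and $\Cl$ is closed.
\end{proof}

\section{Networks with conductances of either sign}\label{sec:networks}

A {\em grid} is a periodic partition of $\RR^n$ into boxes $Q_x$ by hyperplanes parallel to the faces of $Q$, including those that contain the faces. Let $\St\subset L^2(\RR^n)$ be the space of functions that are constant on the boxes, and let $\Pi$ be the orthogonal projection onto it. A {\em network} is an operator $L$ in $\St$ with
\begin{equation*}
  \langle LU,U\rangle=\sum_{\{x,y\}}g_{xy}\,|U_x-U_y|^2,
\end{equation*}
where the conductances $g_{xy}$ are real, periodic, and zero for distant pairs. We shall show that $(L-i)^{-1}\Pi\in\Cl$ for every network.

\subsection{Bonds}

Let $Y=(-\frac12,\frac12)^n$, and let $V_Y$ consist of the functions in $H^1(Y)$ that vanish on the {\em ends} $x_1=\pm\frac12$. A {\em bond} is a coefficient $b$ on $Y$, equal to a positive constant except possibly in one concentric coated ball, whose form $\fb$ is nondegenerate on $V_Y$. There is then a unique $\varphi\in x_1+V_Y$ with $\fb(\varphi,v)=0$ for all $v\in V_Y$, and $g=\fb(\varphi,\varphi)$ is the {\em conductance} of the bond.

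\begin{lemma}\label{lem:bond}
All but finitely many real numbers are conductances of bonds.
\end{lemma}

\begin{proof}
For $g>0$, take $b=g$. To obtain negative values, let $B$ be a coated ball of radius $\frac14$ with $\rho_1<\rho<\rho_2$, so that $\mu<0$, and let $b=t>0$ outside $B$. Since the form is nondegenerate on $H^1_0(B)$, this subspace can be eliminated. What remains is the form
\begin{equation}\label{reduced}
  q_t(u)+\mu|B||p(u)|^2,\qquad q_t(u)=t\int_{Y\setminus B}|\nabla u|^2+q(u),
\end{equation}
on $H^1(Y\setminus B)$. Here $p(u)\cdot x$ is the degree-one part of $u$ on $\partial B$. The form $q$ depends only on the other parts of this trace, and it is nonnegative by \eqref{coercive}.

On the functions $v$ that vanish at the ends, $q_t$ is coercive. By reflection symmetry, the representatives of the functionals $p_1,\dots,p_n$ with respect to $q_t$ are orthogonal. Hence $b$ is a bond if $1+\mu m_i(t)\neq0$ for all $i$, where
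\begin{equation*}
  m_i(t)=\max_v\frac{|B||p_i(v)|^2}{q_t(v)}\,.
\end{equation*}
Each $m_i$ is continuous and decreases strictly from $\infty$ to $0$. (For small $t$, use a function $v$ with trace $x_i$ on $\partial B$.) Thus $1+\mu m_i$ has exactly one zero $t_i$.

Integration by parts gives $q_t(x_1,v)=-t|B|\,\overline{p_1(v)}$. Writing $\varphi=x_1+v$, one obtains $p_1(v)=(t-\mu)m_1/(1+\mu m_1)$ and
\begin{equation*}
  g(t)=t-(t-\mu)|B|-\frac{|B|(t-\mu)^2m_1(t)}{1+\mu m_1(t)}\,.
\end{equation*}
This function is continuous on $(t_1,\infty)$ and tends to $-\infty$ as $t\downarrow t_1$. It is nonnegative for large $t$, because then the form \eqref{reduced} is. So it takes every negative value, and only the parameters $t_2,\dots,t_n$ have to be avoided.
\end{proof}

\subsection{Nearest-neighbor networks}\label{subsec:nearest}

Suppose that $g_{xy}=0$ unless $Q_x$ and $Q_y$ share a face. After an arbitrarily small change of $L$, each nonzero $g_{xy}$ is the conductance of a bond.

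For small $w>0$, define the {\em node} $D_x$ by moving the $n$ lower faces of $Q_x$ inward by $w$. Neighboring nodes are then separated by a slab of thickness $w$. If $g_{xy}\neq0$, place in this slab $\lfloor w^{2-n}\rfloor$ copies of the bond of conductance $g_{xy}$, scaled to side $w$, with their ends on the two nodes. Their total cross section is at most $w$. We may therefore arrange that their threefold lateral enlargements are disjoint and still lie between the two nodes. Give the nodes a large coefficient $M=M(w)$, and give all remaining space, the {\em filler}, the coefficient $w^{3/2}$. The resulting $a$ is admissible.

Let $V$ consist of the functions in $H^1(\RR^n)$ with mean zero on each node. Write $\|\cdot\|$ for the norm of $L^2(\RR^n)$, and put $\|v\|_a^2=\int|a||\nabla v|^2$. In section \ref{app:network}, we choose $M(w)$ and prove that, for $v\in V$,
\begin{equation}\label{Vbounds}
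  \|v\|\leq Cw^{1/4}\|v\|_a,\qquad \|v\|_a\leq C\sup_{v'\in V}\frac{|\fa(v,v')|}{\|v'\|_a}\,.
\end{equation}
We also construct there a linear map $J:\St\to H^1(\RR^n)$, with $JU=U_x$ on $D_x$, such that
\begin{equation}\label{Jbounds}
\begin{gathered}
  \|JU-U\|\leq Cw^{1/2}\|U\|,\qquad |\fa(JU,v)|\leq Cw^{1/4}\|U\|\|v\|_a,\\
  |\fa(JU,JU')-\langle LU,U'\rangle|\leq Cw^{1/2}\|U\|\|U'\| .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:nearest}
If $L$ is a nearest-neighbor network, then $(L-i)^{-1}\Pi\in\Cl$.
\end{lemma}

\begin{proof}
Let $\|f\|=1$ and $u=(A-i)^{-1}f$, so that $\|u\|\leq1$ and $\|Au\|\leq1$. Let $U\in\St$ be formed from the means of $u$ over the nodes. Then $\|U\|\leq C$ and $v=u-JU\in V$. For $v'\in V$,
\begin{equation*}
  |\fa(v,v')|\leq|\langle Au,v'\rangle|+|\fa(JU,v')|\leq Cw^{1/4}\|v'\|_a .
\end{equation*}
Hence $\|v\|_a\leq Cw^{1/4}$ and $\|u-U\|\leq Cw^{1/2}$. The identity $\fa(u,JU')=\langle f+iu,JU'\rangle$, together with \eqref{Jbounds}, now yields $\|(L-i)U-\Pi f\|\leq Cw^{1/2}$. Thus
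\begin{equation*}
  \big\|(A-i)^{-1}-(L-i)^{-1}\Pi\big\|\leq Cw^{1/2},
\end{equation*}
and Lemma \ref{lem:admissible} applies.
\end{proof}

\subsection{Networks of arbitrary range}

Let $\St_h$ and $\Pi_h$ refer to the grid of cubes of side $h$, where $1/h$ is an integer. We label the cubes by their lower corners, which form the set $X=h\ZZ^n$. The networks on this grid are exactly the real, periodic, symmetric matrices of finite range whose rows sum to zero.

\begin{lemma}\label{lem:network}
If $L$ is any network in $\St_h$, then $(L-i)^{-1}\Pi_h\in\Cl$.
\end{lemma}

\begin{proof}
For a periodic graph with real conductances, let $K$ denote the operator in $\ell^2$ of the vertices whose form is $\sum g_{xy}|U_x-U_y|^2$. The given network is $L=h^{-n}K$. We say that $K'$, on a vertex set $X'\supset X$, {\em reduces} to $K$ if its block on $X'\setminus X$ is invertible and the corresponding Schur complement is $K$. This relation is transitive. We modify the graph in five steps, each carried out periodically.

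\step{Lowering the degrees.}
Attach to each vertex a chain of new vertices, joined by edges of large conductance $\Gamma$. Move the ends of the old edges to distinct vertices of these chains. All degrees are now at most three. Let $\zeta$ denote the differences between the values at the new vertices and the values at their parent vertices. The new form is the old one plus $\Gamma q(\zeta)+O(\|U\|\|\zeta\|+\|\zeta\|^2)$, with $q$ coercive. The new graph therefore reduces to an operator $K_\Gamma=K+O(1/\Gamma)$.

\step{Drawing the graph.}
Put the new vertices at distinct rational points outside $X$. Draw each edge as a path of short segments that are parallel to the axes and have rational endpoints. As $3\leq2n$, the edges at a vertex can leave it in different directions. After a small perturbation, the paths meet, apart from common endpoints, only at isolated crossings of two perpendicular segments.

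For a suitably large integer $p$, the drawing lies on the lattice $X'=(h/p)\ZZ^n$, and each crossing is several lattice steps away from all other segments and from all corners and vertices. Regard each path as a chain of lattice edges. Give these edges conductance $1$, except for two edges away from the crossings. Choose the nonzero resistances of these two so that the total resistance is that of the original edge. A chain with nonzero total resistance reduces to a single edge with that resistance.

\step{Removing the crossings.}
At a crossing, each strand amounts to an edge of conductance $\frac12$ between two opposite neighbors of the crossing point. Delete both. Join the crossing point to these four neighbors with conductance $2$. In the plane of the crossing, join each of the four diagonal points to the two neighbors adjacent to it with conductance $-1$. Eliminating the center produces conductance $\frac12$ between every two of the four neighbors. Eliminating the diagonal points produces $-\frac12$ between consecutive ones. The two deleted edges are all that is left.

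\step{Attaching the unused points.}
Join each unused point of $X'$, with conductance $1$, to one neighbor that is closer to the used set. This adds finite dangling trees, whose elimination changes nothing. We now have a nearest-neighbor operator $K'$ on $X'$ that reduces to $K_\Gamma$.

\step{Choosing the volumes.}
Divide each interval $[mh,(m+1)h]$ into $p$ subintervals, the first of which has length $h-\theta$. The products of these subintervals form a grid whose boxes $Q'_x$ are labeled by $X'$, and $K'$ defines a nearest-neighbor network $L'$ on it. Let $\mathsf m$ be multiplication by $|Q'_x|$, and put $IU=\sum U_x1_{Q'_x}$. By Lemma \ref{lem:nearest},
\begin{equation*}
  I(K'-i\mathsf m)^{-1}I^*=(L'-i)^{-1}\Pi'\in\Cl .
\end{equation*}
As $\theta\to0$, the operator $\mathsf m$ tends in norm to $h^n1_X$, and $I$ tends in norm to the map $U\mapsto\sum_{x\in X}U_x1_{Q_x}$. The operator $K'-ih^n1_X$ is invertible, and the block of its inverse on $X$ is $(K_\Gamma-ih^n)^{-1}$. Hence $(h^{-n}K_\Gamma-i)^{-1}\Pi_h\in\Cl$. Finally, let $\Gamma\to\infty$.
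\end{proof}

\section{The closure of the set of crystals}\label{sec:closure}

The theorems of this section hold for every $n\geq2$ and every $\kappa\in(0,\infty)\setminus\{1\}$. Crystals have period $1$ unless another period is stated. An operator is {\em periodic} if it commutes with the translations by $\ZZ^n$.

\subsection{Convergence in norm}

\begin{theorem}\label{thm:norm}
Let $H$ be a self-adjoint operator in $L^2(\RR^n)$ whose spectrum is not all of $\RR$. Then $H$ is a norm resolvent limit of crystals if and only if
\begin{enumerate}
  \item $H$ is real and periodic;
  \item the fibers $R(k)$ of $(H-i)^{-1}$ are compact operators in $L^2(Q)$, norm continuous in $k\in\RR^n/2\pi\ZZ^n$;
  \item the constant function is a Bloch wave of frequency zero, that is, $R(0)1=i\cdot1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Crystals have these three properties, and the properties pass to norm limits. To prove the converse, we approximate $H$ by networks and apply Lemma \ref{lem:network}.

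Take a real $\lambda$ outside the spectrum of $H$, and put $S=(H-\lambda)^{-1}$. On the spectrum, $S$ is given by a continuous function that vanishes at infinity, so its fibers are compact and continuous. Hence $\Pi_hS\Pi_h\to S$ in norm as $h\to0$. By taking Fej\'er means in $k$, we find a real, periodic, self-adjoint operator $S_1$ of finite range in $\St_h$ that, extended by zero, is as close to $S$ as we please.

The operator $S_1$ need not be invertible. Let $W$ be multiplication by $1$ on one half of each cube and by $-1$ on the other half. Write $\St_{h/2}=\St_h\oplus W\St_h\oplus\St'$, and identify the first two summands by means of $W$. For small $\eta>0$, set
\begin{equation*}
  S_2=\begin{pmatrix}S_1&\eta\\ \eta&0\end{pmatrix}\oplus\eta,
  \qquad
  S_2^{-1}=\begin{pmatrix}0&\eta^{-1}\\ \eta^{-1}&-\eta^{-2}S_1\end{pmatrix}\oplus\eta^{-1}.
\end{equation*}
Then $L_0=\lambda+S_2^{-1}$ is real, periodic, self-adjoint, and of finite range. The function $\psi(s)=s/(1+(\lambda-i)s)$ is continuous on $\RR$. With $S_2$ extended by zero, we have $(L_0-i)^{-1}\Pi_{h/2}=\psi(S_2)$ and $(H-i)^{-1}=\psi(S)$. Thus, given a small $\eps>0$, we can arrange that
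\begin{equation*}
  \big\|(L_0-i)^{-1}\Pi_{h/2}-(H-i)^{-1}\big\|\leq\eps .
\end{equation*}

It remains to make the rows sum to zero. By continuity, the last bound holds in the fiber $k=0$. The vector $v=(L_0(0)^2+1)^{-1}1$ is real, and $(L_0(0)-i)^{-1}1=L_0(0)v+iv$. Condition 3 therefore gives $\|v-1\|\leq\eps$ and $\|L_0(0)v\|\leq\eps$. Let $O$ be a real rotation of the step functions on $Q$ such that $O1=v/\|v\|$ and $\|O-{\rm Id}\|\leq C\eps$. The vector $r=O^*L_0(0)O1$ has norm at most $C\eps$. So does the operator
\begin{equation*}
  Nu=\langle u,1\rangle r+\langle u,r\rangle1-\langle r,1\rangle\langle u,1\rangle1,
\end{equation*}
which is real and self-adjoint and satisfies $N1=r$. Let $O$ and $N$ act in each cell. Then $L=O^*L_0O-N$ satisfies $L(0)1=0$ and is thus a network. Its resolvent is within $C\eps$ of that of $L_0$.
\end{proof}

\subsection{Strong convergence}

In the strong topology, the last two conditions disappear, along with the hypothesis on the spectrum.

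\begin{theorem}\label{thm:strong}
A self-adjoint operator in $L^2(\RR^n)$ is a strong resolvent limit of crystals if and only if it is real and periodic. If the period is allowed to vary, the self-adjoint limits are exactly the real self-adjoint operators.
\end{theorem}

\begin{proof}
The necessity is clear. The strong topology is metrizable on bounded sets, so iterated limits are limits. By truncating the spectrum, we may assume that the given operator $H$ is bounded.

If $H$ is periodic, the fibers of $\Pi_hH\Pi_h$ are bounded measurable matrices. Multiply their $N$th Fej\'er means by $1-\prod_i\cos^{2N}(k_i/2)$. The results are networks, uniformly bounded, that converge strongly to $\Pi_hH\Pi_h$ as $N\to\infty$. Moreover, $(\Pi_hH\Pi_h-i)^{-1}\Pi_h$ converges strongly to $(H-i)^{-1}$ as $h\to0$. Lemma \ref{lem:network} gives the first assertion.

If $H$ is only real, compress it to the cube $(-N,N)^n$ and repeat the compression with period $2N$. These operators converge strongly to $H$, and the first assertion applies to each of them after a dilation.
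\end{proof}

\subsection{Dispersion relations}

\begin{theorem}\label{thm:bands}
Let $d>0$, and let $\Lambda_1,\dots,\Lambda_N$ be real, even, continuous functions on $\RR^n/(2\pi/d)\ZZ^n$ with $\Lambda_1(0)=0$. Let $\eps>0$ and $M>\max_{j,k}|\Lambda_j(k)|$. Then there is a crystal of period $d$ that has, for every $k$, exactly $N$ Bloch eigenvalues in $[-M,M]$, counted with multiplicity, and they can be labeled so that
\begin{equation*}
  |\omega_j^2(k)-\Lambda_j(k)|<\eps,\qquad j=1,\dots,N .
\end{equation*}
If $N=1$, one can also require that, for $|k|d\leq1$, a Bloch wave of this branch differ from $e^{ik\cdot x}$ by less than $\eps$ in mean square.
\end{theorem}

\begin{proof}
Take $d=1$. Let $e_1=1,e_2,\dots$ be a real orthonormal basis of $L^2(Q)$. Let $\chi$ be real, even, and continuous, with $\chi=1$ for $|k|\leq1$ and $\chi=0$ for $|k|\geq2$. For $k\in[-\pi,\pi]^n$, define $H(k)$ to have the eigenvectors $e^{i\chi(k)k\cdot x}e_j$, with eigenvalues $\Lambda_j(k)$ for $j\leq N$ and $M+j$ for $j>N$.

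The operator $H$ with these fibers is bounded below and satisfies the conditions of Theorem \ref{thm:norm}. The points $\pm M$ lie outside its spectrum. Along a sequence of approximating crystals, the spectral projections of the fibers for $[-M,M]$ therefore converge in norm, uniformly in $k$, and so do the eigenvalues in this interval.
\end{proof}

For example, let $\Lambda_1$ be radial, positive, and decreasing on $1\leq|k|\leq2$, and let $d\to0$. One obtains sub-wavelength crystals whose Bloch waves converge strongly to the plane waves of an isotropic medium of negative index. Since $\kappa$ is arbitrary, this can be done with the very coefficients $\kappa=\text{const}\cdot d^2$ of \cite{FLS}. The monotonicity of the branch found there is thus a consequence of keeping $P$ fixed as $d\to0$.

\section{The Maxwell system}\label{sec:maxwell}

Now let $n=3$, let the permeability be $1$, and let the permittivity $\epsilon$ be periodic. The magnetic field satisfies $\nabla\times\epsilon^{-1}\nabla\times H=\omega^2H$. We keep $k$ in a compact set $\KK=-\KK$ of the torus that does not contain $0$.

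Let $P_k$ be the orthogonal projection of $L^2(Q)^3$ onto $(\nabla H^1_k)^\perp$, the space of divergence-free Bloch fields. On this space, the curl is self-adjoint and has a compact inverse $C_k$, which we extend by zero. Call $\epsilon$ {\em nonresonant} if $\nabla\cdot\epsilon\nabla:H^1_k\to(H^1_k)^*$ has a uniformly bounded inverse for $k\in\KK$. In that case, define
\begin{equation*}
  \Sigma(k)F=\epsilon(F+\nabla\phi),\qquad\text{where }\phi\in H^1_k\text{ and }\nabla\cdot\epsilon(F+\nabla\phi)=0 .
\end{equation*}
If $f=P_kf$, the equation $\nabla\times\epsilon^{-1}\nabla\times H=f$ says that $\epsilon^{-1}\nabla\times H=C_kf+\nabla\phi$. Its divergence-free solution is therefore $H=G(k)f$, where
\begin{equation*}
  G(k)=C_k\Sigma(k)C_k .
\end{equation*}
This operator contains the entire response of the medium; its nonzero eigenvalues are the numbers $\omega^{-2}$.

We call a norm continuous family of compact operators $S(k)=P_kS(k)P_k$, $k\in\KK$, a {\em reciprocal response} if $S(-k)$ is the transpose of $S(k)$. The family $G$ is a reciprocal response. It is self-adjoint if $\epsilon$ is real. It depends holomorphically on $\epsilon$, which expresses causality, and $\im G\geq0$ if $\im\epsilon\geq0$, which expresses passivity. All these properties pass to limits, so the hypotheses of the next theorem are necessary. In its second part, $\re z$ and $\im z$ are the rescaled detuning and loss of the metal.

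\begin{theorem}\label{thm:maxwell}
Let $\kappa\in(0,\infty)\setminus\{1\}$ and $\eps>0$.
\begin{enumerate}
  \item If $S(k)$ is a self-adjoint reciprocal response, there is a nonresonant crystal with permittivities $1$ and $-\kappa$ such that $\|G(k)-S(k)\|<\eps$ on $\KK$.
  \item Let $S(k,z)$, $\im z>0$, be reciprocal responses that are jointly norm continuous, are holomorphic in $z$, and satisfy $\im S\geq0$. Let $Z$ be a compact subset of the open upper half plane. For each sufficiently small $\delta>0$, there is a crystal geometry, independent of $z$, such that, with permittivities $1$ and $-\kappa+\delta z$,
  \begin{equation*}
    \|G(k,z)-S(k,z)\|<\eps\qquad\text{on }\KK\times Z .
  \end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
We assume that $\kappa<1$ until the last step, and we write $v\otimes v=\langle\,\cdot\,,v\rangle v$.

\step{Reduction to finite rank.}
For $m\in C_c^\infty(\RR^3;\RR^3)$, put $\hat m(k)=\sum_{l\in\ZZ^3}e^{-ik\cdot l}m(\cdot+l)$. We claim that $S$ is a uniform limit of finite sums
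\begin{equation}\label{finiterank}
  \sum_j\beta_j\,P_k\hat m_j(k)\otimes P_k\hat m_j(k),
\end{equation}
where $\beta_j=\pm1$ in part 1, and $\beta_j=(\lambda_j-z)^{-1}$ with $\lambda_j\in\RR$ in part 2.

First let $S(k)$ be a nonnegative reciprocal response, and let $\{e_i\}$ be a real orthonormal basis of $L^2(Q)^3$. Then $S=\sum_iv_i\otimes v_i$ with $v_i=S^{1/2}e_i$, and the series converges uniformly in norm. The $v_i=P_kv_i$ are continuous and satisfy $v_i(-k)=\overline{v_i(k)}$. They are therefore uniform limits on $\KK$ of trigonometric polynomials with real coefficients in $C_c^\infty(Q)^3$, that is, of functions $\hat m$. The claim in part 1 follows by taking positive and negative parts.

In part 2, map the half plane onto the unit disk, represent $S$ by the Schwarz integral over a slightly smaller circle, and pass to a Riemann sum. This approximates $S$ on $\KK\times Z$ by
\begin{equation*}
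  S_0(k)+\sum_j\frac{1+\lambda_jz}{\lambda_j-z}\,S_j(k),
\end{equation*}
with reciprocal responses $S_0=S_0^*$ and $S_j\geq0$. The fraction equals $(1+\lambda_j^2)/(\lambda_j-z)-\lambda_j$. The constants $\pm1$ are the limits on $Z$ of $|\lambda|/(\lambda-z)$ as $\lambda\to\pm\infty$. This proves the claim.

\step{Winding the coils.}
Consider the lattice $h_0\ZZ^3$, where $1/h_0$ is a large integer, and let $m$ be one of the $m_j$. To each elementary square, with center $x$ and normal in the $i$th coordinate direction, assign the integer $\lfloor m^{(i)}(x)/h_0\rfloor$. The boundaries of the squares, with these multiplicities, add up to an integer cycle. As $m$ is Lipschitz, the multiplicity of each edge in this cycle is bounded independently of $h_0$. Add to the cycle each edge of a fixed large box, once in each direction. By Euler's theorem, the result is traced by a single closed walk. By Stokes' theorem, $h_0^2$ times the circulation of a smooth field $F$ along this walk is $\int m\cdot\nabla\times F+O(h_0)$.

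The walks for all the $m_j$ and their integer translates visit each lattice point a bounded number of times. We separate them periodically, as follows. Surround each lattice point by a cube of side $h_0$. Assign to each passage through a face of a cube its own point from a fixed finite set of rational points inside that face. In each cube, connect the entry and exit points of each visit by disjoint arcs, whose segments are parallel to the axes and have rational endpoints. This is possible in three dimensions. Since only finitely many patterns occur, all arcs lie on the lattice $2h\ZZ^3$, where $\theta=(h/h_0)^2$ is independent of $h_0$.

We obtain simple closed lattice paths $\gamma_j$ in a fixed bounded set, all of whose integer translates are mutually disjoint. Each of the $O(h^{-3})$ visits has changed the circulation by $O(h^2)$. Hence
\begin{equation}\label{circulation}
  h^2\oint_{\gamma_j}F=\theta\int m_j\cdot\nabla\times F+O\big(h\|F\|_{C^2}\big).
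\end{equation}
The number $N_j$ of edges of $\gamma_j$ is comparable to $h^{-3}$. Along a subsequence, $N_jh^3\to\nu_j>0$.

\step{The response of the coils.}
Let the {\em tube} $\Omega_j$ be the union of the cubes of side $h$ centered at the vertices of $\gamma_j$ (the nodes) and at the midpoints of its edges. We shift everything by $(h/2,h/2,h/2)$, so that no cube straddles a face of $Q$; this does not affect \eqref{circulation}. Distinct tubes, including translates, are at distance at least $h$.

In part 1, give the nodes a large permittivity $M$. Put in each of the other cubes a bond directed along $\gamma_j$, with conductance $g_j$ close to $\beta_j\nu_j/\theta^2$. In part 2, use $\beta_j(z)$ times the positive permittivity that part 1 prescribes for $\beta_j=1$.

For a tube $\Omega$, let $\Sigma_\Omega F=\epsilon(F+\nabla\phi)1_\Omega$, where $\phi$ solves the Neumann problem that makes this field divergence-free. We show in section \ref{app:tube} that, for a tube with $N$ bonds of real conductance $g\neq0$ and for large $M$, the operator $\Sigma_\Omega$ is well defined, that $\|\Sigma_\Omega\|\leq CM$, and that
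\begin{equation}\label{tube}
  \langle\Sigma_\Omega F,F'\rangle=\frac{g'h}{N}\oint_\gamma F\;\overline{\oint_\gamma F'}+O\big(Mh|\Omega|\,\|F\|_{C^1}\|F'\|_{C^1}\big),
  \qquad |g'-g|\leq\frac CM\,.
\end{equation}
The constants depend only on the bond, and $g'$ does not depend on $F$ or $F'$.

Let $\Sigma^0(k)$ be the sum of the $\Sigma_\Omega$ over all tubes and their translates, acting on Bloch fields. For fixed $M$, it is bounded uniformly in $h$. If $F$ and $F'$ are Bloch plane waves with bounded wavevectors, then \eqref{circulation} and \eqref{tube} give, uniformly along a subsequence $h\to0$,
\begin{equation*}
  \langle\Sigma^0(k)F,F'\rangle_{L^2(Q)}\to\sum_j\beta_j'\,\langle\nabla\times F,\hat m_j\rangle\langle\hat m_j,\nabla\times F'\rangle .
\end{equation*}
By the choice of $g_j$ and then of $M$, the numbers $\beta_j'$ are as close to $\beta_j$ as we wish. The operator $C_k$ is approximated in norm, uniformly on $\KK$, by its restrictions to finitely many plane waves. Hence we can fix $h$ so that $C_k\Sigma^0(k)C_k$ is uniformly close to \eqref{finiterank}.

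\step{Filling the space between the coils.}
Put $\epsilon=\tau>0$ outside the tubes. Constants may now depend on $h$ and $M$. Suppose that $\phi\in H^1_k$ and $\nabla\cdot\epsilon(F+\nabla\phi)=0$. Let $X_1$ and $X_2$ be the $L^2(Q)$ norms of $\nabla\phi$ inside and outside the tubes.

Test the equation with extensions of functions on a single tube. This shows that, in each tube, $\nabla\phi$ differs from the gradient of the Neumann solution by at most $C\tau(\|F\|+X_2)$. In particular, $X_1\leq C\|F\|+C\tau X_2$. Testing with $\phi$ gives $\tau X_2^2\leq C(\|F\|^2+X_1^2)$. Thus $\tau^{1/2}X_2\leq C\|F\|$ for small $\tau$. This a priori bound holds also for the transposed problem, which is the problem at $-k$. Therefore $\epsilon$ is nonresonant, and $\|\Sigma(k)-\Sigma^0(k)\|\leq C\tau^{1/2}$. We fix a small $\tau$.

\step{Conclusion of part 1.}
The permittivity $\epsilon$ is admissible. Let $\epsilon_j$ be assemblages for it, as in section \ref{subsec:assemblage}. They are nonresonant for large $j$, with a common bound. Otherwise there would be $k_j\to k$ and $u_j\in H^1_{k_j}$ of norm one with $\nabla\cdot\epsilon_j(\nabla u_j+F_j)=0$ and $F_j\to0$. By \eqref{flux} and the nonresonance of $\epsilon$, the $u_j$ would tend to zero weakly in $H^1(Q)$, and hence strongly in $L^2(Q)$. This contradicts the uniform bound \eqref{apriori}.

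It now follows from \eqref{flux} that $\Sigma_j(k_j)F_j\rightharpoonup\Sigma(k)F$ whenever $k_j\to k$ and $F_j\to F$. Since $C_k$ is compact and continuous, $G_j\to G$ uniformly in norm. Two rounds of this replacement, as in Lemma \ref{lem:admissible}, produce a crystal.

\step{Conclusion of part 2.}
Near a nonresonant permittivity, $G$ depends continuously on $\epsilon\in L^\infty$. Replace $\tau$ by $\tau\lambda/(\lambda-z)$ with $\lambda$ large, and add to $\epsilon$ a small constant $t\in(0,\kappa/2)$. Each of the finitely many values of $\epsilon$ then has the form
\begin{equation}\label{lorentz}
  t+\frac{\alpha}{\lambda-z},\qquad \alpha>0,\quad\lambda\in\RR .
\end{equation}

Choose $\rho'$ and $\rho_*$ with $\mu(\rho',-\kappa)=t$ and $\mu(\rho_*,-\kappa)=-2t$. Consider the layered ball with core permittivity $\sigma=-\kappa+\delta z$, radii $\rho=\rho_*+\delta y$ and $R=(\delta y')^{-1/3}$, and outer layer $t_\sigma=\mu(\rho',\sigma)$. Since $\partial_\sigma\mu>0$ and $\partial_\rho\mu<0$ at $\sigma=-\kappa$,
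\begin{equation*}
  \mu(\rho,\sigma)+2t_\sigma=\delta(c_1z-c_2y)+O(\delta^2),\qquad c_1,c_2>0 .
\end{equation*}
By \eqref{mixing}, its apparent conductivity $s$ satisfies, uniformly on $Z$ as $\delta\to0$,
\begin{equation*}
  \frac{s-t_\sigma}{s+2t_\sigma}\to\frac{3ty'}{c_2y-c_1z},
  \qquad\text{that is,}\qquad
  s\to t+\frac{9t^2y'}{c_2y-3ty'-c_1z}\,.
\end{equation*}
Every function \eqref{lorentz} arises in this way from some $y'>0$ and $y\in\RR$. For any sufficiently small $\delta$, we may therefore replace the values of $\epsilon$ by such apparent conductivities.

With $\delta$ fixed, replace each region by an assemblage of its layered balls. Then replace the layers of permittivity $t_\sigma$ by assemblages of coated balls with radius ratio $\rho'$. All permittivities involved lie in a compact subset of $\{\im\epsilon>0\}\cup\{1\}$, so the forms are uniformly coercive after multiplication by a constant of modulus one. The proof of \eqref{flux} is unchanged. As in part 1, the responses converge uniformly in $k$ for each $z$. They are equicontinuous in $z$, so they converge uniformly on $\KK\times Z$.

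\step{The case $\kappa>1$.}
The response is homogeneous of degree one in $\epsilon$, and conjugation of $\epsilon$ replaces $G$ by $G^*$. Part 1 follows by division by $-\kappa$. For part 2, note that
\begin{equation*}
  1/\bar\sigma=-\kappa^{-1}+\delta\kappa^{-2}\big(-\bar z+O(\delta)\big).
\end{equation*}
Apply the case already proved to $-\kappa^{-1}S(k,-\bar z)^*$ on a neighborhood of $-\bar Z$. Then conjugate the resulting permittivity and multiply it by $\sigma$.
\end{proof}

The bandwidth $\delta$ cannot be chosen independently of $S$ and $\eps$. At a fixed nonreal contrast the forms are uniformly coercive, and $\|G\|$ is bounded over all geometries.

\section{Appendix}

We prove here the bounds used in sections \ref{subsec:nearest} and \ref{sec:maxwell}.

\subsection{Bounds for the network medium}\label{app:network}

Constants are independent of $w$ unless indicated, and $w$ is small. We use three elementary facts.

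First, the restriction of $v\in V$ to the nodes has an extension $\mathcal Ev\in H^1(\RR^n)$ with $\|\mathcal Ev\|_{H^1}\leq C_w\|\nabla v\|_{L^2(\text{nodes})}$, by the Poincar\'e inequality on each node. Choose $M(w)\geq1$ so large that
\begin{equation}\label{extension}
  \|\mathcal Ev\|_{H^1}\leq w\|v\|_a .
\end{equation}
Second, let $\psi$ be given on the bonds and vanish at their ends. By lateral reflection and a cutoff, it has an extension $\mathcal E'\psi$ that vanishes on the nodes and satisfies $\|\nabla\mathcal E'\psi\|\leq C\|\nabla\psi\|_{L^2(\text{bonds})}$. Third, $\|u\|\leq Cw\|\nabla u\|$ if $u$ vanishes on the nodes, because the nodes occupy a fixed fraction of every cube of side $4w$.

\step{Proof of \eqref{Vbounds}.}
Apply the third fact to $v-\mathcal Ev$, and use $|a|\geq w^{3/2}$. This gives the first bound.

Let $\Lambda$ be the supremum in the second bound. The function $v-\mathcal Ev$ vanishes at the ends of the bonds. By nondegeneracy and scaling, there is a $\psi$ of the same kind with $\|\nabla\psi\|_{L^2(\text{bonds})}=1$ and
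\begin{equation*}
  \Big|\int_{\text{bonds}}a\nabla(v-\mathcal Ev)\cdot\nabla\bar\psi\Big|\geq c\|\nabla(v-\mathcal Ev)\|_{L^2(\text{bonds})} .
\end{equation*}
Take $v'=\mathcal E'\psi\in V$. Then $\|v'\|_a\leq C$, and the filler contributes at most $Cw^{3/4}\|v\|_a$ to $\fa(v,v')$. With \eqref{extension}, we obtain
\begin{equation*}
  \|\nabla v\|_{L^2(\text{bonds})}\leq C\Lambda+Cw^{3/4}\|v\|_a .
\end{equation*}
Since $a$ is positive outside the bonds, the choice $v'=v$ gives
\begin{equation}\label{absorb}
  \|v\|_a^2\leq\Lambda\|v\|_a+C\|\nabla v\|^2_{L^2(\text{bonds})} .
\end{equation}
These two inequalities imply $\|v\|_a\leq C\Lambda$.

\step{Proof of \eqref{Jbounds}.}
Let $J_0U(y)$ be the mean of $U$ over $y-(0,w)^n$. This function equals $U_x$ on $D_x$, is affine across the slab between two nodes, and satisfies
\begin{equation*}
  \|J_0U-U\|\leq Cw^{1/2}\|U\|,\qquad\|\nabla J_0U\|\leq Cw^{-1/2}\|U\| .
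\end{equation*}
On a bond leading from $D_x$ to $D_y$, let $\psi$ be the scaled copy of $(U_y-U_x)(\varphi-x_1)$, and set $JU=J_0U+\mathcal E'\psi$. Scaling multiplies energies by $w^{n-2}$, and $w^{n-2}\lfloor w^{2-n}\rfloor=1+O(w)$. Hence $\nabla\psi$ and $\nabla JU$ have norm at most $C\|U\|$ on the bonds, and the first bound follows from the third fact.

The bonds contribute $(1+O(w))\langle LU,U'\rangle$ to $\fa(JU,JU')$, and the nodes contribute nothing. On the filler,
\begin{equation*}
  \int_{\text{filler}}a|\nabla JU|^2\leq Cw^{1/2}\|U\|^2 .
\end{equation*}
This gives the third bound. It also gives the second: on each bond, $JU$ is $\fb$-orthogonal to $v-\mathcal Ev$, and $\mathcal Ev$ is controlled by \eqref{extension}.

\subsection{Bounds for a tube}\label{app:tube}

\step{The Neumann problem.}
Scale to $h=1$, and let $\fa$ and $\|\cdot\|_a$ refer to the permittivity in $\Omega$. Let $V_0$ consist of the functions in $H^1(\Omega)$ that are constant on each node. On the bond $e$, such a function is a constant plus $\alpha_e\varphi+\psi_e$, with $\psi_e\in V_Y$, and the only constraint is $\sum_e\alpha_e=0$. On $V_0$, the form is
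\begin{equation*}
  g\sum_e\alpha_e\bar\alpha_e'+\sum_e\fb(\psi_e,\psi_e').
\end{equation*}
It is thus nondegenerate modulo constants, with a bound independent of the tube.

For $v\in H^1(\Omega)$, subtract from $v$ its mean on each node, and extend the result into the adjacent bonds by reflection and a cutoff. This gives a function $v_1$ with $v-v_1\in V_0$ and $\|\nabla v_1\|\leq CM^{-1/2}\|v\|_a$. Suppose that $|\fa(v,v')|\leq\Lambda\|v'\|_a$ for all $v'$. Testing with $v'\in V_0$ yields
\begin{equation*}
  \|\nabla v\|_{L^2(\text{bonds})}\leq C\Lambda+CM^{-1/2}\|v\|_a .
\end{equation*}
Inequality \eqref{absorb} holds here as well, so $\|v\|_a\leq C\Lambda$ for large $M$. As $\fa$ is Hermitian, the Neumann problem is well posed. The operator $\Sigma_\Omega$ is self-adjoint, vanishes on gradients, and has norm at most $CM$.

\step{The circulating field.}
Let $\Theta$ be the field that equals $\nabla\varphi$ on each bond and $0$ on the nodes. It is the gradient of a multivalued function whose increment around the tube is $N$. For $v\in V_0$, we have $\int\epsilon\,\Theta\cdot\nabla\bar v=g\sum_e\bar\alpha_e=0$. For a general $v$, therefore,
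\begin{equation*}
  \Big|\int\epsilon\,\Theta\cdot\nabla\bar v\Big|=\Big|\int\epsilon\,\Theta\cdot\nabla\bar v_1\Big|\leq C(N/M)^{1/2}\|v\|_a .
\end{equation*}
The Neumann solution for $F=\Theta$ thus satisfies $\|\phi\|_a\leq C(N/M)^{1/2}$, and $\langle\Sigma_\Omega\Theta,\Theta\rangle=Ng'$ with $|g'-g|\leq C/M$. In the original scale, the increment is $Nh$ and $\langle\Sigma_\Omega\Theta,\Theta\rangle=Nh^3g'$.

\step{Proof of \eqref{tube}.}
Let $\pi:\Omega\to\gamma$ collapse each node to its center and map each bond, through its axial coordinate, affinely onto the whole edge. Then $|\nabla\pi|\leq2$ and $|x-\pi(x)|\leq Ch$. The multivalued function
\begin{equation*}
  \Psi(x)=\int_\gamma^{\pi(x)}F+F(\pi(x))\cdot(x-\pi(x))
\end{equation*}
has increment $\oint_\gamma F$ around the tube, and $|\nabla\Psi-F|\leq Ch\|F\|_{C^1}$. Hence, in $\Omega$,
\begin{equation*}
  F=\Big(\frac1{Nh}\oint_\gamma F\Big)\Theta+\text{a gradient}+O\big(h\|F\|_{C^1}\big).
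\end{equation*}
Inserting this, and the same expression for $F'$, into $\langle\Sigma_\Omega F,F'\rangle$ gives \eqref{tube}.

\end{document}
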